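\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[A Faber--Krahn inequality for the DGFF]{A Faber--Krahn inequality for the two-dimensional\\ Discrete Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which shape of the underlying domain makes the two-dimensional Discrete Gaussian Free Field (DGFF) the largest. Among all subsets of $\Z^2$ with at most $\pi N^2$ vertices, the disc of radius $N$ maximizes the sup-norm of the field in the sense of stochastic domination, up to errors that vanish as $N\to\infty$. No regularity is required of the competing sets. In the continuum, the combined mass of the Liouville Quantum Gravity measures of the field and of its negative is stochastically largest in the disc, for every parameter $\gamma\in(0,2]$, and no other shape produces the same law. The corresponding statement for the one-sided maximum is false. The proofs rest on the fact that polarizing the domain removes the frustration from an associated Ising system. We also identify the limit law of the sup-norm.
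\end{abstract}

\maketitle

\noindent\textit{MSC:} 60G70, 60G60, 60E15, 49Q10.\\
\textit{Keywords:} Gaussian Free Field, extreme values, isoperimetric inequality, polarization, Liouville Quantum Gravity.

\section{Introduction}

The extreme values of the two-dimensional Discrete Gaussian Free Field (DGFF) are now understood well enough that one can ask how they depend on the shape of the underlying domain. Given a finite non-empty $V\subset\Z^2$, the DGFF in $V$ is the random function $h^V\colon\Z^2\to\R$ that vanishes outside $V$ and has density proportional to
\begin{equation}\label{E:density}
\e^{-\cE(h)/8},\qquad\text{where}\quad \cE(h):=\sum_{\{x,y\}\colon|x-y|=1}(h_x-h_y)^2 .
\end{equation}
Its covariance $G^V$ is the Green function of simple random walk killed outside $V$. Throughout we put
\begin{equation}
g:=\frac2\pi,\qquad \alpha:=\frac2{\sqrt g},\qquad m_N:=2\sqrt g\log N-\frac34\sqrt g\log\log N .
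\end{equation}

Let $D_N$ be the lattice version, at scale $N$, of a planar domain $D$. For $D$ a square, Bramson and Zeitouni \cite{BZ} proved that the maximum of $h^{D_N}$ is tight around $m_N$, and Bramson, Ding and Zeitouni \cite{BDZ} proved convergence in law. Biskup and Louidor \cite{BL1,BL2,BL3} treated general domains and obtained
\begin{equation}\label{E:onesided}
\P\Bigl(\max_{x\in D_N}h^{D_N}_x\le m_N+u\Bigr)\ \underset{N\to\infty}\longrightarrow\ \E\exp\bigl\{-\kappa\,\e^{-\alpha u}Z^D(D)\bigr\},
\end{equation}
where $\kappa\in(0,\infty)$ is a constant and $Z^D$ is the critical Liouville Quantum Gravity (LQG) measure of Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV}. Biskup, Gufler and Louidor \cite{BGL} then showed that the extremal and near-extremal points converge jointly with the field, with $Z^D$ a function of the limit field. Since $m_N$ does not involve $D$, the shape of the domain is felt only at order one, through the law of $Z^D(D)$.

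For deterministic quantities attached to the Dirichlet Laplacian, the optimal shape is classical. Among domains of given area, the disc has the smallest principal eigenvalue (Faber and Krahn), the largest maximal conformal radius (P\'olya and Szeg\H o \cite{PS}) and the largest heat trace (Luttinger \cite{Lut}). Brascamp, Lieb and Luttinger \cite{BLL} proved a general inequality for multiple integrals that underlies many such results. Burchard and Schmuckenschl\"ager \cite{BSch} and Morpurgo \cite{Mor} developed this further using polarization, the two-point rearrangement studied in \cite{BT,BS}. On the lattice, Zhang \cite{Zhang} has recently used polarization to compare numbers of spanning trees, which are determinants of discrete Laplacians.

In the language of the free field, these results concern variances, quadratic functionals and integer moments. They do not order the distributions of the extreme values, and moments are of no help for $Z^D(D)$, whose mean is infinite. What is known about the dependence on shape is asymptotic: as $u\to\infty$, the upper tail of the law in \eqref{E:onesided} is proportional to the integral of the squared conformal radius \cite[Theorem~2.6]{BL2}.

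Our aim is to solve the Faber--Krahn problem for the field itself, that is, to find the domain of given size in which the sup-norm
\begin{equation}
\|h^V\|:=\max_{x\in V}|h^V_x|
\end{equation}
is stochastically largest. We are not aware of an earlier treatment of this question. The answer has four parts. First, polarization of $V$ increases $\|h^V\|$, and every even convex additive functional of $h^V$, in the stochastic order; this is exact in finite volume. Second, discs are asymptotically optimal among \emph{all} lattice sets of the same cardinality. Third, in the continuum the disc is the only optimizer, for the limit of the sup-norm as well as for the two-sided LQG mass at every parameter up to and including the critical one. Fourth, the absolute value is needed: the laws in \eqref{E:onesided} are not dominated by that of the disc.

\section{Main results}\label{sec2}

We first fix notation. Let $\D$ be the open unit disc. Write $\fD$ for the class of non-empty bounded open sets $D\subset\R^2$ such that $D$ and $\partial D$ have finitely many connected components and no component of $\partial D$ is a point. For any bounded open $A\subset\R^2$ set
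\begin{equation}\label{E:discretize}
A_N:=\bigl\{x\in\Z^2\colon \rd_\infty(x/N,A^{\rm c})>1/N\bigr\},
\end{equation}
where $\rd_\infty$ is the $\ell^\infty$-distance. The open unit squares centered at the points of $A_N$ are disjoint subsets of $NA$, so $|A_N|\le N^2\Leb(A)$. We write $X\preccurlyeq Y$ when $X$ is stochastically dominated by $Y$; for vectors this refers to the coordinatewise order.

For $D\in\fD$, let $\Pi^D(x,\cdot)$ be the harmonic measure from $x$ and put
\begin{equation}\label{E:regular}
R^D(x,y):=g\int\Pi^D(x,\rd z)\log|y-z|,\qquad r^D(x):=\e^{R^D(x,x)/g}.
\end{equation}
Thus $r^D$ is the conformal radius when $D$ is simply connected. The continuum field $h^D$ is the centered Gaussian field with covariance $\widehat G^D(x,y):=-g\log|x-y|+R^D(x,y)$. Let $h^D_\epsilon(x)$ be its average over the circle of radius $\epsilon$ around $x$. For $\gamma\in(0,2)$ and $\beta:=\gamma/\sqrt g$, the LQG measures of $h^D$ and $-h^D$ are the limits in probability
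\begin{equation}\label{E:LQG}
Z^D_{\gamma,\pm}(\rd x):=\lim_{\epsilon\downarrow0}\ \epsilon^{\gamma^2/2}\,\e^{\pm\beta h^D_\epsilon(x)}\,\rd x ;
\end{equation}
see \cite{DS}. For $\gamma=2$, where $\beta=\alpha$, the same definition applies with an additional factor $\sqrt{\log(1/\epsilon)}$; see \cite{DRSV,JS,Powell}. We abbreviate $Z^D_\pm:=Z^D_{2,\pm}$, so that $Z^D=Z^D_+$ in \eqref{E:onesided}. The two-sided mass is
\begin{equation}
S_\gamma(D):=Z^D_{\gamma,+}(D)+Z^D_{\gamma,-}(D).
\end{equation}

We begin with the lattice statement.

\begin{theorem}[Faber--Krahn inequality for the DGFF]\label{thm-A}
For each $D\in\fD$, the random variables $\|h^{D_N}\|-m_N$ converge in law to a random variable $M^D$ with
\begin{equation}\label{E:MD}
\P(M^D\le u)=\E\exp\bigl\{-\kappa\,\e^{-\alpha u}S_2(D)\bigr\},\qquad u\in\R .
\end{equation}
Moreover, for every non-decreasing $f\colon\R\to\R$ of at most linear growth,
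\begin{equation}\label{E:FK}
\lim_{N\to\infty}\ \sup_{\substack{V\subset\Z^2\\ 0<|V|\le\pi N^2}}\E f\bigl(\|h^V\|-m_N\bigr)
=\lim_{N\to\infty}\E f\bigl(\|h^{\D_N}\|-m_N\bigr)=\E f(M^\D).
\end{equation}
\end{theorem}

In particular, no set of at most $\pi N^2$ vertices exceeds the lattice disc by more than $o(1)$, either in $\E\|h^V\|$ or in any of the probabilities $\P(\|h^V\|>m_N+u)$. In the continuum we can also describe the case of equality.

\begin{theorem}[Faber--Krahn inequality for LQG]\label{thm-B}
Let $\gamma\in(0,2]$ and let $D\in\fD$ have area $\pi$. Then
\begin{equation}\label{E:FKcont}
S_\gamma(D)\preccurlyeq S_\gamma(\D),
\end{equation}
and the two laws coincide only if $D$ is a disc.
\end{theorem}

Other values of the area are covered by scaling. Two distinct, stochastically ordered laws have strictly ordered Laplace transforms, and so we get:

\begin{corollary}
If $D\in\fD$ has area $\pi$ and is not a disc then, for all $\gamma\in(0,2]$, $\lambda>0$ and $u\in\R$,
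\begin{equation}
\E\,\e^{-\lambda S_\gamma(D)}>\E\,\e^{-\lambda S_\gamma(\D)}\qquad\text{and}\qquad \P(M^D>u)<\P(M^\D>u).
\end{equation}
\end{corollary}

The first inequality says that the disc uniquely minimizes the partition function of the sinh-Gordon model with zero boundary values, normalized by that of the free field. Nothing of this kind holds for the one-sided quantities:

\begin{proposition}[Failure without absolute values]\label{prop-C}
There are $D\in\fD$ of area $\pi$ and $u\in\R$ such that
\begin{equation}
\lim_{N\to\infty}\P\bigl(\max h^{D_N}>m_N+u\bigr)>\lim_{N\to\infty}\P\bigl(\max h^{\D_N}>m_N+u\bigr).
\end{equation}
\end{proposition}

Theorems~\ref{thm-A} and~\ref{thm-B} derive from an inequality in finite volume. Let $H$ be a closed half-plane and $\sigma$ the reflection in $\partial H$. The \emph{polarization} of a function $w$ is
\begin{equation}
w^H(x):=\begin{cases}\max\{w(x),w(\sigma x)\},&x\in H,\\ \min\{w(x),w(\sigma x)\},&x\notin H.\end{cases}
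\end{equation}
Sets are polarized through their indicators. This preserves size and inclusions, and $\{w^H\ge t\}=\{w\ge t\}^H$. We call $H$ a \emph{lattice half-plane} if $\partial H$ is given by $x_1=k/2$, $x_2=k/2$ or $x_1\pm x_2=k$ for some $k\in\Z$.

\begin{theorem}[Polarization inequality]\label{thm-P}
Let $V\subset\Z^2$ be finite and non-empty. Let $W$ be either $V^H$ for a lattice half-plane $H$, or a finite set containing $V$. Then, for every even convex $\Psi\colon\R\to[0,\infty)$,
\begin{equation}\label{E:pol}
\|h^V\|\preccurlyeq\|h^W\|\qquad\text{and}\qquad \sum_{x\in V}\Psi(h^V_x)\preccurlyeq\sum_{x\in W}\Psi(h^W_x).
\end{equation}
\end{theorem}

For $\Psi(t):=t^2$, the exponential decay rate of the upper tail of the sum is half the principal Dirichlet eigenvalue. So \eqref{E:pol} contains the polarization form of the classical Faber--Krahn inequality.

\begin{remark}
Two related questions are not settled here. We do not classify the irregular lattice sets that come close to the supremum in \eqref{E:FK}; uniqueness is proved within $\fD$. Also, Proposition~\ref{prop-C} leaves open whether the disc maximizes the \emph{expectation} of the one-sided maximum.
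\end{remark}

Section~\ref{sec3} lists the known results that we use. Section~\ref{sec4} proves Theorem~\ref{thm-P} and Section~\ref{sec5} establishes the limit law \eqref{E:MD}. Section~\ref{sec6} explains how reflections in the four lattice directions, combined with rotation invariance of the limit, lead to discs. The proofs are completed in Section~\ref{sec7}.

\section{Preliminaries}\label{sec3}

This section contains only facts from the literature and their immediate consequences. Constants denoted by $c$ and $C$ may change from line to line.

\subsection{Green function and Gibbs--Markov property}

The next two lemmas are taken from \cite[Lemmas~3.1--3.5]{BGL}.

\begin{lemma}[Variance asymptotic]\label{L:green}
There is a constant $c_0$ such that, for each $D\in\fD$,
\[
G^{D_N}(\lfloor Nx\rfloor,\lfloor Nx\rfloor)-g\log N\longrightarrow c_0+g\log r^D(x)
\]
locally uniformly in $x\in D$. Moreover, $G^{D_N}(x,x)\le g\log N+C$ on $D_N$, with $C=C(D)$.
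\end{lemma}

\begin{lemma}[Gibbs--Markov property]\label{L:GM}
Let $U\subseteq D$ both lie in $\fD$. Then $h^{D_N}=h^{U_N}+\varphi_N$ in law, with independent summands. There is a centered Gaussian field $\Phi$ on $U$, with harmonic sample paths and covariance $R^D-R^U$ on each component of $U$, that can be coupled with $\varphi_N$ so that $\varphi_N(\lfloor N\cdot\rfloor)-\Phi\to0$ locally uniformly on $U$, in probability.
\end{lemma}

The continuum analogue reads $h^D=h^U+\Phi$ on $U$, with $\Phi$ independent of $h^U$. The fields in different components of $U$ are independent, both on the lattice and in the continuum.

\subsection{LQG measures}

Several properties can be read off \eqref{E:LQG}. The measures $Z^D_{\gamma,\pm}$ are functions of $h^D$, and adding a continuous function $f$ to the field multiplies them by $\e^{\pm\beta f}$. In particular, $Z^D_\pm=\e^{\pm\alpha\Phi}Z^U_\pm$ on $U$ in the setting above. The law of $S_\gamma(D)$ is invariant under isometries of the plane, and dilating $D$ by $R$ multiplies the masses by $R^{2+\gamma^2/2}$, in law. For $\gamma<2$ we have $\E Z^D_{\gamma,\pm}(D)=\int_Dr^D(x)^{\gamma^2/2}\rd x$. In the critical case we need the following facts from \cite[Theorems~2.1, 2.5, 2.9 and Corollary~2.7]{BL2}.

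\begin{lemma}\label{L:Z}
Let $D\in\fD$.
\begin{enumerate}
\item $0<Z^D_+(D)<\infty$ a.s., and $Z^D_+$ a.s.\ gives no mass to any fixed Lebesgue null set.
\item If $\psi$ is a conformal bijection of $\D$ and $A\subseteq\D$ is open, then $Z^\D_+(\psi(A))$ has the law of $\int_A|\psi'|^4\,\rd Z^\D_+$.
\item There is $c_1\in(0,\infty)$, independent of $D$, such that
\begin{equation}\label{E:tail}
\lim_{\lambda\downarrow0}\frac{\E\bigl(1-\e^{-\lambda Z^D_+(D)}\bigr)}{\lambda\log(1/\lambda)}=c_1\int_Dr^D(x)^2\,\rd x .
\end{equation}
\end{enumerate}
\end{lemma}

Integrating $\E(1-\e^{-\lambda Z^D_+(D)})$ against $\lambda^{-7/4}\rd\lambda$ shows that $\E\,Z^D_+(D)^{3/4}<\infty$.

\subsection{Lattice approximations}

We will use \eqref{E:onesided} in a localized form.

\begin{lemma}[One-sided maxima]\label{L:max}
Let $D\in\fD$ and let $A\subseteq D$ be open with $\Leb(\partial A)=0$. Let $\phi$ be continuous on $\overline A$ and let $\phi_N$ be deterministic functions with $\max_{x\in A_N}|\phi_N(x)-\phi(x/N)|\to0$. Then, with $\lambda:=\kappa\e^{-\alpha u}$,
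\begin{align*}
\P\Bigl(\max_{A_N}(h^{D_N}+\phi_N)\le m_N+u\Bigr)&\longrightarrow\E\exp\Bigl\{-\lambda\int_A\e^{\alpha\phi}\,\rd Z^D_+\Bigr\},\\
\P\Bigl(\max_{D_N\setminus A_N}h^{D_N}\le m_N+u\Bigr)&\longrightarrow\E\,\e^{-\lambda Z^D_+(D\setminus A)}.
\end{align*}
\end{lemma}

\begin{proof}
By \cite{BL3} and \cite[Theorem~2.3]{BGL}, the point process $\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{h_x^{D_N}-m_N}$ converges in law, vaguely on $\overline D\times(-\infty,\infty]$, to a cluster process. Given $Z^D_+$, the highest points of the clusters form a Poisson process of intensity $\alpha\kappa\,Z^D_+(\rd x)\,\e^{-\alpha t}\rd t$, and all points of a cluster share the same spatial position. Both claims are statements about void probabilities of sets whose boundaries a.s.\ carry no point of the limit.
\end{proof}

\begin{lemma}[Two-sided lattice LQG]\label{L:cosh}
For each $\gamma\in(0,2]$ there are constants $a_N>0$ such that, for all $D\in\fD$,
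\[
\frac1{a_N}\sum_{x\in D_N}2\cosh\bigl(\beta h^{D_N}_x\bigr)\ \longrightarrow\ S_\gamma(D)\qquad\text{in law}.
\]
\end{lemma}

\begin{proof}
Put $\mu^\pm_N:=a_N^{-1}\sum_{x\in D_N}\e^{\pm\beta h^{D_N}_x}\delta_{x/N}$. We claim that $\mu_N^+(D)$ converges to $Z^D_{\gamma,+}(D)$ jointly with the convergence of $h^{D_N}$ to $h^D$. For $\gamma=2$, with $a_N$ a multiple of $\e^{\alpha m_N}\log N$, this is contained in \cite[Theorem~2.3]{BGL}.

For $\gamma<2$ take $a_N:=\e^{\beta^2c_0/2}N^{2+\gamma^2/2}$. The vague convergence in law of $\mu^+_N$ to $Z^D_{\gamma,+}$ is standard; see \cite[Section~5]{RV}. By Lemma~\ref{L:green}, the expected $\mu_N^+$-mass of a set is at most $CN^{-2}$ times the number of lattice points in it. So no mass accumulates at $\partial D$, and by Lemma~\ref{L:GM} it is enough to know the convergence for squares. The field is added by the tilting argument of \cite[Section~6.3]{BGL}. Let $\rho$ be a smooth test function and $f\ge0$ a continuous one, both compactly supported in $D$, and write $h_N(\rho):=\int\rho(x)h^{D_N}_{\lfloor Nx\rfloor}\rd x$. Tilting by $\e^{h_N(\rho)}$ shifts the lattice field by a function that converges locally uniformly to $\widehat G^D\rho$. Hence
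\[
\E\,\e^{h_N(\rho)-\mu^+_N(f)}\longrightarrow
\e^{\frac12\langle\rho,\widehat G^D\rho\rangle}\,\E\exp\bigl\{-Z^D_{\gamma,+}(f\e^{\beta\widehat G^D\rho})\bigr\}
=\E\,\e^{h^D(\rho)-Z^D_{\gamma,+}(f)},
\]
which identifies the joint limit and proves the claim.

Now apply the claim to $h^{D_N}$ and to $-h^{D_N}$, testing the field against a countable dense family of $\rho$'s. Since $Z^D_{\gamma,\pm}(D)$ are functions of $h^D$, the only possible limit law of $(\mu^+_N(D),\mu^-_N(D),h^{D_N})$ is that of $(Z^D_{\gamma,+}(D),Z^D_{\gamma,-}(D),h^D)$.
\end{proof}

\section{Polarization of the lattice field}\label{sec4}

Here we prove Theorem~\ref{thm-P}. We will write the field in terms of its parts that are even and odd under the reflection, a change of variables familiar from correlation inequalities for the Ising model \cite{MMS}. In these variables the fields in $V$ and $V^H$ differ only in the signs of some couplings, and the field in $V^H$ is ferromagnetic.

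\subsection{Removing frustration}

The effect of such sign changes is described by the next lemma. For fields twisted by a $\pm1$-valued gauge field, the domination it asserts follows from an isomorphism theorem of Kassel and L\'evy \cite{KL}; see also Lupu \cite{Lupu}. The positive association of absolute values used below is due to Karlin and Rinott \cite{KR2}. We give a direct proof of the form that we need.

\begin{lemma}[Comparison of absolute values]\label{L:compare}
Let $X$ and $X'$ be non-degenerate centered Gaussian vectors in $\R^n$ whose inverse covariances $Q$ and $Q'$ obey
\begin{equation}\label{E:QQ}
Q'_{ii}=Q_{ii}\qquad\text{and}\qquad|Q'_{ij}|\le-Q_{ij}\quad\text{for }i\ne j.
\end{equation}
Then $(|X'_i|)_i\preccurlyeq(|X_i|)_i$, and $|\E X'_iX'_j|\le\E X_iX_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle_K$ denote expectation for the Ising model on $\{-1,1\}^n$ with weight $\exp\sum_{k<l}K_{kl}\varepsilon_k\varepsilon_l$. We recall the Griffiths--Ginibre inequality \cite{Gin}:
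\begin{equation}\label{E:Gin}
|K'_{kl}|\le K_{kl}\ \text{ for all }k<l\qquad\Longrightarrow\qquad|\langle\varepsilon_i\varepsilon_j\rangle_{K'}|\le\langle\varepsilon_i\varepsilon_j\rangle_K .
\end{equation}
Indeed, writing the $K'$-configuration as the product $\varepsilon\tau$ shows that $\langle\varepsilon_i\varepsilon_j\rangle_K\pm\langle\varepsilon_i\varepsilon_j\rangle_{K'}$ is a positive multiple of
\[
\sum_\tau(1\pm\tau_i\tau_j)\sum_\varepsilon\varepsilon_i\varepsilon_j\exp\Bigl\{\sum_{k<l}(K_{kl}+K'_{kl}\tau_k\tau_l)\varepsilon_k\varepsilon_l\Bigr\},
\]
and each inner sum is non-negative by expansion of the exponential.

For $t\in(0,\infty)^n$ put $K(t)_{kl}:=-Q_{kl}t_kt_l$, and define $K'(t)$ from $Q'$ in the same way. Given $(|X_i|)_i=t$, the signs of $X$ follow the Ising model with couplings $K(t)$. The density $p$ of $(|X_i|)_i$ satisfies
\begin{equation}\label{E:logp}
\partial_i\log p(t)=-Q_{ii}t_i-\sum_{j\ne i}Q_{ij}t_j\langle\varepsilon_i\varepsilon_j\rangle_{K(t)},
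\end{equation}
and the density $p'$ of $(|X'_i|)_i$ satisfies the primed version of this identity.

By \eqref{E:Gin}, $\langle\varepsilon_i\varepsilon_j\rangle_{K(t)}$ is non-negative and non-decreasing in $t$. So \eqref{E:logp} is non-decreasing in each $t_j$ with $j\ne i$. Thus $\log p$ is supermodular and $p$ obeys the FKG inequality \cite{KR1}. By \eqref{E:QQ} and \eqref{E:Gin} we also have $\partial_i\log p'\le\partial_i\log p$, which means that $p'/p$ is non-increasing. For bounded non-decreasing $F$, the FKG inequality now gives
\[
\int Fp'=\int F\,\frac{p'}p\,p\le\int Fp ,
\]
which is the stated domination. Finally, $F(t):=t_it_j\langle\varepsilon_i\varepsilon_j\rangle_{K(t)}$ is non-negative and non-decreasing, so $|\E X'_iX'_j|\le\int Fp'\le\int Fp=\E X_iX_j$.
\end{proof}

\subsection{Even and odd parts}

We can now give:

\begin{proof}[Proof of Theorem~\ref{thm-P}]
Suppose first that $W\supseteq V$. Let $Q$ be the inverse covariance of $h^W$, and obtain $Q'$ by setting to zero the entries that connect $V$ to $W\setminus V$. Then \eqref{E:QQ} holds and the restriction of $X'$ to $V$ is the DGFF in $V$. Since $\Psi$ is non-negative and non-decreasing on $[0,\infty)$, Lemma~\ref{L:compare} yields \eqref{E:pol}.

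Now let $W=V^H$ and write $H^\circ$ for the interior of $H$. For $h\colon\Z^2\to\R$ of finite support put
\[
s_x:=\tfrac12(h_x+h_{\sigma x}),\qquad a_x:=\tfrac12(h_x-h_{\sigma x}).
\]
As $\cE$ is invariant under $\sigma$, we have $\cE(h)=\cE(s)+\cE(a)$. Regard $\cE(s)$ as a quadratic form in $(s_x)_{x\in H}$ and $\cE(a)$ as one in $(a_x)_{x\in H^\circ}$. For a lattice half-plane, any edge that joins $H^\circ$ to $H^{\rm c}$ has the form $\{x,\sigma x\}$. Each edge therefore contributes either the square of a difference of two of these variables, or a non-negative multiple of the square of one of them. So all mixed coefficients of both forms are non-positive.

Put $I_0:=V\cap\partial H$. For $k=1,2$, let $I_k$ be the set of $x\in H^\circ$ such that exactly $k$ of the points $x,\sigma x$ lie in $V$. For $x\in I_1$ let $\tau_x:=1$ if $x\in V$ and $\tau_x:=-1$ otherwise. A function $h$ vanishes outside $V$ if and only if $s_x=a_x=0$ on $H\setminus(I_0\cup I_1\cup I_2)$ and
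\begin{equation}\label{E:twist}
a_x=\tau_xs_x,\qquad x\in I_1 .
\end{equation}
Such functions are thus linearly parametrized by the vector
\begin{equation}\label{E:xi}
\xi:=\bigl((s_x)_{x\in I_0\cup I_1\cup I_2},\,(a_x)_{x\in I_2}\bigr).
\end{equation}
By \eqref{E:density}, for $h=h^V$ this vector is Gaussian, with an inverse covariance $Q^\tau$ obtained by substituting \eqref{E:twist} into $\frac14[\cE(s)+\cE(a)]$. The set $V^H$ has the same $I_0,I_1,I_2$, and it has $\tau\equiv1$.

The diagonal entries of $Q^\tau$ do not depend on $\tau$, because $\tau_x^2=1$ and no product $s_xa_x$ occurs in $\cE(s)+\cE(a)$. Each off-diagonal entry is a sum of non-positive numbers that do not depend on $\tau$, each multiplied by $1$, by some $\tau_x$ or by some $\tau_x\tau_y$. Hence \eqref{E:QQ} holds with $Q:=Q^1$ and $Q':=Q^\tau$. By Lemma~\ref{L:compare}, the absolute values of the coordinates of $\xi$ are stochastically larger for $V^H$ than for $V$.

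It remains to note that, for both sets,
\begin{gather*}
\|h\|=\max\Bigl\{\max_{I_0}|s_x|,\ \max_{I_1}2|s_x|,\ \max_{I_2}(|s_x|+|a_x|)\Bigr\},\\
\sum_x\Psi(h_x)=\sum_{I_0}\Psi(s_x)+\sum_{I_1}\Psi(2s_x)+\sum_{I_2}\bigl[\Psi(s_x+a_x)+\Psi(s_x-a_x)\bigr],
\end{gather*}
where the sum on the left is over the set in question. The last bracket is even and convex in each of $s_x$ and $a_x$. Both right-hand sides are therefore non-decreasing functions of the absolute values of the coordinates of $\xi$, and they do not involve $\tau$.
\end{proof}

The case of equality will require a similar statement about variances.

\begin{lemma}\label{L:var}
Let $V$ and $W$ be as in Theorem~\ref{thm-P}. Then for all $b\in\R$,
\[
\sum_{x\in V}\bigl(G^V(x,x)-b\bigr)^+\le\sum_{x\in W}\bigl(G^W(x,x)-b\bigr)^+ .
\]
\end{lemma}

\begin{proof}
For $W\supseteq V$ this is the monotonicity of the Green function. For $W=V^H$ we use the coordinates \eqref{E:xi}. A point of $I_0$ contributes the variance $\E s_x^2$, and a point of $I_1$ the variance $4\E s_x^2$. A point of $I_2$ contributes the two variances $A\pm B$, where $A:=\E s_x^2+\E a_x^2$ and $B:=2|\E s_xa_x|$. By the last part of Lemma~\ref{L:compare}, none of $\E s_x^2$, $A$ and $B$ decreases when $V$ is replaced by $V^H$. The function $(A+B-b)^++(A-B-b)^+$ is non-decreasing in $A$ and in $B\ge0$.
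\end{proof}

\section{Limit law of the sup-norm}\label{sec5}

The purpose of this section is to prove the first part of Theorem~\ref{thm-A}.

\begin{proposition}\label{P:sup}
Let $D\in\fD$ and $u\in\R$, and put $\lambda:=\kappa\e^{-\alpha u}$. Then
\[
\P\bigl(\|h^{D_N}\|\le m_N+u\bigr)\longrightarrow\E\,\e^{-\lambda S_2(D)}.
\]
Moreover, the random variables $\|h^{D_N}\|-m_N$ are uniformly integrable.
\end{proposition}

\subsection{Strategy and key lemma}

We cut $D$ into small squares and condition on the harmonic part of the field. A square is then likely to contain a near-maximal value only if the harmonic part is large there, and a near-minimal value only if it is very negative. The maximum and the minimum thus come from different squares, and these are conditionally independent.

To make this precise, fix $\eta>0$ and $\theta\in(0,1)$. For small $\delta>0$, let $Q_1,\dots,Q_k$ be the open squares of the grid $\delta\Z^2$ that lie at distance at least $\eta$ from $D^{\rm c}$. Let $A_i$ be the open square of side $\theta\delta$ concentric with $Q_i$. Put $U:=\bigcup_iQ_i$ and $A:=\bigcup_iA_i$. With $\Phi$ as in Lemma~\ref{L:GM}, define
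\begin{equation}
p_i^\pm:=\E\bigl(1-\e^{-\lambda Z^D_\pm(A_i)}\,\big|\,\Phi\bigr).
\end{equation}

\begin{lemma}\label{L:minp}
There is $C=C(D,\lambda,\eta,\theta)$ such that $\sum_{i=1}^k\E\min\{p_i^+,p_i^-\}\le C\delta$.
\end{lemma}

We postpone the proof and first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{P:sup}]
If $Y^+$ and $Y^-$ take values in $[0,1]$ and $\E Y^\pm=1-p^\pm$, then their covariance is at most $\min\{p^+,p^-\}$ in absolute value. Indeed, both $\E(1-Y^+)(1-Y^-)$ and $p^+p^-$ lie between zero and this minimum. Hence, for independent pairs $(Y_i^+,Y_i^-)$ of this kind,
\begin{equation}\label{E:decouple}
\Bigl|\,\E\prod_iY_i^+Y_i^--\prod_i(1-p_i^+)(1-p_i^-)\Bigr|\le\sum_i\min\{p_i^+,p_i^-\}.
\end{equation}

We use \eqref{E:decouple} twice. In the continuum we condition on $\Phi$ and take $Y_i^\pm:=\e^{-\lambda Z^D_\pm(A_i)}$. On the lattice we condition on $\varphi_N$ and let $Y_i^\pm$ be the indicator that $\pm h^{D_N}\le m_N+u$ on $(A_i)_N$. By Lemma~\ref{L:GM} and Lemma~\ref{L:max}, applied in $Q_i$ with $\phi=\pm\Phi$, the conditional probabilities of the complementary lattice events converge jointly in law to $(p_i^\pm)_{i\le k}$. Taking expectations and using Lemma~\ref{L:minp}, we obtain
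\[
\limsup_{N\to\infty}\Bigl|\,\P\Bigl(\max_{A_N}|h^{D_N}|\le m_N+u\Bigr)-\E\,\e^{-\lambda[Z^D_+(A)+Z^D_-(A)]}\Bigr|\le2C\delta .
\]
The contribution of $D\setminus A$ is handled by the second part of Lemma~\ref{L:max} and the symmetry $h\mapsto-h$. This gives
\begin{equation}\label{E:twoterms}
\limsup_{N\to\infty}\Bigl|\,\P\bigl(\|h^{D_N}\|\le m_N+u\bigr)-\E\,\e^{-\lambda S_2(D)}\Bigr|\le2C\delta+4\,\E\bigl(1-\e^{-\lambda Z^D_+(D\setminus A)}\bigr).
\end{equation}
By Lemma~\ref{L:Z}(1), the probability measure $\E[Z^D_+(\cdot)/Z^D_+(D)]$ is absolutely continuous. So $Z^D_+(D\setminus A)\to0$ in probability whenever $\Leb(D\setminus A)\to0$. The right-hand side of \eqref{E:twoterms} therefore vanishes as $\delta\downarrow0$, followed by $\eta\downarrow0$ and $\theta\uparrow1$.

For uniform integrability, note that $D_N$ contains a lattice box and is contained in a lattice box, both of side comparable to $N$. By Theorem~\ref{thm-P} it suffices to consider the maximum $\mathsf M_n$ of the DGFF in a box of side $n$. Here $\E\mathsf M_n=m_n+O(1)$ by \cite{BZ}, and $\P(|\mathsf M_n-\E\mathsf M_n|>t)\le C\e^{-ct}$ for $t\le(\log n)^{2/3}$ by \cite[Theorem~1.1]{Ding}. For larger $t$, Gaussian concentration gives the bound $2\e^{-ct^2/\log n}\le2\e^{-c\sqrt t}$.
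\end{proof}

\subsection{Separation of maxima and minima}

We still owe:

\begin{proof}[Proof of Lemma~\ref{L:minp}]
Let $x_i$ be the center of $Q_i$ and put $\Delta_i:=\sup_{A_i}|\Phi-\Phi(x_i)|$. We first show that
\begin{equation}\label{E:osc}
\E\,\e^{\alpha\Delta_i}\le C\qquad\text{uniformly in }i\text{ and }\delta .
\end{equation}
Let $Q_i'$ be the concentric square of side $(1+\theta)\delta/2$. By \eqref{E:regular}, both $R^D$ and $R^{Q_i}-g\log\delta$ are bounded on $Q_i'\times Q_i'$ by a constant depending only on $D$, $\eta$ and $\theta$. The term $g\log\delta$ cancels in the variance of $\Phi(x)-\Phi(x_i)$, which is therefore bounded on $Q_i'$. By the mean value property, $\Delta_i$ is at most $C(\theta)$ times the average of $|\Phi-\Phi(x_i)|$ over $Q_i'$. Jensen's inequality now gives \eqref{E:osc}.

If $\Phi(x_i)\le0$, then $Z^D_+(A_i)\le\e^{\alpha\Delta_i}Z^{Q_i}_+(Q_i)$. If $\Phi(x_i)>0$, the same holds for $Z_-$. Using $1-\e^{-t}\le t^{3/4}$, the independence of $\Phi$ and $h^{Q_i}$, and scaling, we get
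\[
\min\{p_i^+,p_i^-\}\le\lambda^{3/4}\,\e^{\alpha\Delta_i}\,\E\,Z^{Q_i}_+(Q_i)^{3/4}=C\,\e^{\alpha\Delta_i}\,\delta^3 .
\]
The claim follows from \eqref{E:osc} and $k\le\Leb(D)\delta^{-2}$.
\end{proof}

\section{From lattice reflections to discs}\label{sec6}

Lattice half-planes come in only four directions and cannot produce a disc on their own. They suffice to make an arbitrary set regular, after which the remaining directions are supplied by the invariance of the scaling limit. We state this abstractly because it will be used for three different functionals.

\begin{proposition}[Symmetrization principle]\label{P:sym}
For each $N$, let $\Theta_N$ be a real function on the non-empty finite subsets of $\Z^2$. Suppose that:
\begin{enumerate}
\item $\Theta_N(V)\le\Theta_N(W)$ if $W\supseteq V$, or if $W=V^H$ for a lattice half-plane $H$;
\item the limit $\Theta(D):=\lim_{N\to\infty}\Theta_N(D_N)$ exists for all $D\in\fD$;
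\item $\Theta$ is invariant under isometries of the plane and $R\mapsto\Theta(R\D)$ is continuous.
\end{enumerate}
Then
\begin{equation}\label{E:sym}
\lim_{N\to\infty}\ \sup_{0<|V|\le\pi N^2}\Theta_N(V)=\Theta(\D).
\end{equation}
In particular, $\Theta(D)\le\Theta(\D)$ for all $D\in\fD$ of area $\pi$.
\end{proposition}

By a \emph{polygon} we mean the interior of a non-empty finite union of closed squares of arbitrary orientation. Polygons belong to $\fD$. The proof consists of two lemmas.

\begin{lemma}[Regularization]\label{L:reg}
There is an absolute constant $C$ with the following property. For each $\delta\in(0,1)$ there is a finite family $\mathcal P$ of polygons of area at most $\pi+C\delta$ such that, for all large $N$, each $V$ with $0<|V|\le\pi N^2$ can be turned into a subset of $P_N$, for some $P\in\mathcal P$, by finitely many polarizations in lattice half-planes.
\end{lemma}

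\begin{proof}
The point $o:=(\frac15,\frac1{10})$ lies on the boundary of no lattice half-plane. A polarization in a lattice half-plane containing $o$ either fixes $V$ or strictly decreases $\sum_{x\in V}|x-o|^2$. Only finitely many sets have this sum below a given bound. So, after finitely many steps, we may assume that $V^H=V$ for all such $H$. This means that $V$ contains every mirror image of one of its points that is closer to $o$ than the point itself.

Using vertical and horizontal mirrors, we see that
\begin{equation}\label{E:down}
x\in V\quad\Longrightarrow\quad V\text{ contains all lattice points of the rectangle with corners }0\text{ and }x.
\end{equation}
Suppose some $x\in V$ has $|x_1|=L\ge2$. Then $(L,0)\in V$, by \eqref{E:down} and a reflection in $x_1=0$ if needed. Put $j:=\lfloor L/2\rfloor$. Reflection in the line $x_1-x_2=L-j$ shows that $(L-j,j)\in V$, and so $|V|\ge L^2/4$ by \eqref{E:down}. The second coordinate is treated in the same way. Hence $V\subseteq[-4N,4N]^2$.

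Call a closed square of the grid $\delta\Z^2$ \emph{occupied} if it contains a point of $V/N$. At most $C/\delta$ occupied squares touch a coordinate axis. Move each of the others by one diagonal step toward the origin, within its quadrant. This map is injective and, by \eqref{E:down}, the interior of each image contains at least $(\delta N-1)^2$ points of $V/N$. So the number of occupied squares is at most $\pi N^2(\delta N-1)^{-2}+C/\delta$.

Dilate each occupied square about its center by the factor $1+\delta$, and let $P$ be the interior of the union. For large $N$ we have $\Leb(P)\le\pi+C\delta$ and $V\subseteq P_N$. For a given $\delta$, only finitely many $P$ can arise.
\end{proof}

\begin{lemma}[Rounding a polygon]\label{L:round}
Under the assumptions of Proposition~\ref{P:sym}, if $P$ is a polygon with $\Leb(P)<\pi R^2$, then $\Theta(P)\le\Theta(R\D)$.
\end{lemma}

\begin{proof}
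Note that $\Theta$ is non-decreasing under inclusion. We claim that, for polygons $P',P''$, a compact set $K$ and an arbitrary half-plane $H$,
\begin{equation}\label{E:step}
P'\subseteq K\ \text{ and }\ K^H\subseteq P''\qquad\Longrightarrow\qquad\Theta(P')\le\Theta(P'').
\end{equation}
By invariance under isometries we may assume $H=\{x_1\ge0\}$, which is a lattice half-plane. Then $(P'_N)^H\subseteq NK^H\cap\Z^2$. Since $K^H$ is a compact subset of $P''$, this is contained in $P''_N$ for large $N$. Assumptions (1) and (2) give \eqref{E:step}.

Choose a continuous, compactly supported $w\colon\R^2\to[0,1]$ with $w=1$ on $P$ and $\Leb(w>0)<\pi R^2$. Its symmetric decreasing rearrangement $w^*$ vanishes outside $R\D$. It is known that $w^*$ is a uniform limit of iterated polarizations of $w$; see \cite{BT,BS} or \cite[Theorem~2.1]{BF}. So there are half-planes $H_1,\dots,H_n$ such that the functions $w_0:=w$ and $w_j:=w_{j-1}^{H_j}$ obey $\sup|w_n-w^*|<\frac14$.

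Pick numbers $1=t_0>t_1>\dots>t_{n+1}=\frac14$. For $j=0,\dots,n$, cover the compact set $\{w_j\ge t_j\}$ by small squares to get a polygon $P^{(j)}$ with
\[
\{w_j\ge t_j\}\subseteq P^{(j)}\subseteq\{w_j\ge t_{j+1}\}=:K_j .
\]
For $j<n$ we have $K_j^{H_{j+1}}=\{w_{j+1}\ge t_{j+1}\}\subseteq P^{(j+1)}$, so \eqref{E:step} gives $\Theta(P^{(j)})\le\Theta(P^{(j+1)})$. Finally, $P\subseteq P^{(0)}$ and $P^{(n)}\subseteq\{w^*>0\}\subseteq R\D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sym}]
Fix $R>1$ and take $\delta$ with $\pi+C\delta<\pi R^2$. By Lemmas~\ref{L:reg} and~\ref{L:round},
\[
\limsup_{N\to\infty}\ \sup_{0<|V|\le\pi N^2}\Theta_N(V)\le\max_{P\in\mathcal P}\Theta(P)\le\Theta(R\D).
\]
Letting $R\downarrow1$ gives the upper bound in \eqref{E:sym}. If $D\in\fD$ has area $\pi$, then $|D_N|\le\pi N^2$, so $D_N$ competes in the supremum. This gives the last assertion and, for $D=\D$, the lower bound in \eqref{E:sym}.
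\end{proof}

\section{Proofs of the main results}\label{sec7}

\subsection{The inequalities}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
The limit law \eqref{E:MD} is given by Proposition~\ref{P:sup}. It is the law of $\alpha^{-1}\log(\kappa S_2(D))$ plus an independent Gumbel variable, so it has a density. Put $\Theta_N(V):=\E f(\|h^V\|-m_N)$. Assumption (1) of Proposition~\ref{P:sym} holds by Theorem~\ref{thm-P}. Since $f$ has at most countably many discontinuities, Proposition~\ref{P:sup} gives assumption (2) with $\Theta(D)=\E f(M^D)$. This is invariant under isometries, and by scaling $\Theta(R\D)=\E f(M^\D+2\sqrt g\log R)$, which is continuous in $R$. Now \eqref{E:sym} is exactly \eqref{E:FK}.
\end{proof}

\begin{proof}[Proof of \eqref{E:FKcont}]
For $f$ bounded, continuous and non-decreasing, put
\[
\Theta_N(V):=\E f\Bigl(a_N^{-1}\sum_{x\in V}2\cosh(\beta h^V_x)\Bigr).
\]
By Theorem~\ref{thm-P} and Lemma~\ref{L:cosh}, Proposition~\ref{P:sym} applies with $\Theta(D)=\E f(S_\gamma(D))$. Hence $\E f(S_\gamma(D))\le\E f(S_\gamma(\D))$ for all such $f$.
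\end{proof}

\subsection{The case of equality}

We reduce the problem to the conformal radius. The next lemma is a form of the classical isoperimetric inequality for this quantity, and its proof ends with the level set argument of \cite{PS}. We include it because we need the case of equality without any assumption of simple connectivity.

\begin{lemma}\label{L:radius}
Let $q>0$ and let $D\in\fD$ have area $\pi$. If $\int_D(r^D)^q=\int_\D(r^\D)^q$, then $D$ is a disc.
\end{lemma}

\begin{proof}
For $b\in\R$ put $I_D(b):=\int_D(\log r^D(x)-b)^+\rd x$, and consider
\[
\Theta_N(V):=\frac1{gN^2}\sum_{x\in V}\bigl(G^V(x,x)-g\log N-c_0-gb\bigr)^+ .
\]
By Lemmas~\ref{L:var} and~\ref{L:green}, Proposition~\ref{P:sym} applies with $\Theta(D)=I_D(b)$. So $I_D\le I_\D$. Both functions are continuous and
\[
\int_Dr^D(x)^q\,\rd x=q^2\int_\R\e^{qb}I_D(b)\,\rd b ,
\]
so our assumption forces $I_D=I_\D$. Since $r^\D(x)=1-|x|^2$, we get $I_D(b)>0$ for all $b<0$, that is, $\sup r^D\ge1$.

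Each point of $\partial D$ lies in a non-degenerate continuum contained in $D^{\rm c}$ and is therefore regular for the Dirichlet problem. Consequently the continuous function $r^D$ tends to zero at $\partial D$, and $r^D(x_0)\ge1$ for some $x_0\in D$. Put $v:=\widehat G^D(x_0,\cdot)/g$ and $\mu(t):=\Leb(v>t)$. For a.e.\ $t>0$, the set $\{v>t\}$ has a smooth boundary, compactly contained in $D$, on which $|\nabla v|$ integrates to $2\pi$. Let $\ell(t)$ be the length of this boundary. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality give
\begin{equation}\label{E:coarea}
-\mu'(t)=\int_{\{v=t\}}\frac1{|\nabla v|}\ge\frac{\ell(t)^2}{2\pi}\ge2\mu(t).
\end{equation}
Hence $\e^{2t}\mu(t)$ is non-increasing. Its limit as $t\downarrow0$ is at most $\pi$. Since $v(x)=\log(r^D(x_0)/|x-x_0|)+o(1)$ near $x_0$, its limit as $t\to\infty$ is $\pi r^D(x_0)^2\ge\pi$. So $\mu(t)=\pi\e^{-2t}$ and equality holds in \eqref{E:coarea} for a.e.\ $t$, which makes $\{v>t\}$ a disc. The increasing union of these discs is a disc of area $\pi$ contained in $D$. As $D$ is open and has area $\pi$, it equals this disc.
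\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}, case of equality]
By Lemma~\ref{L:radius} it suffices to show that the law of $S_\gamma(D)$ determines $\int_D(r^D)^{\gamma^2/2}$. For $\gamma<2$, this integral is half the mean of $S_\gamma(D)$.

For $\gamma=2$ we use an estimate from the proof of \cite[Theorem~4.2]{BGL}. Write $Y_\pm:=1-\e^{-\lambda Z^D_\pm(D)}$ and $L(\lambda):=\E Y_+=\E Y_-$. Then
\[
\E\bigl(1-\e^{-\lambda S_2(D)}\bigr)=2L(\lambda)-\E Y_+Y_- .
\]
By the Cauchy--Schwarz inequality and \eqref{E:tail},
\[
0\le\E Y_+Y_-\le\E Y_+^2=2L(\lambda)-L(2\lambda)=o\bigl(\lambda\log(1/\lambda)\bigr),\qquad\lambda\downarrow0 .
\]
Hence $\E(1-\e^{-\lambda S_2(D)})$ is asymptotic to $2c_1\lambda\log(1/\lambda)\int_D(r^D)^2$.
\end{proof}

\subsection{The one-sided maximum}

A one-sided constraint can be met by pushing the whole field down, at a cost that is paid only near the boundary. This is cheap in the disc, whose boundary is short, and it is the reason for the counterexample.

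\begin{proof}[Proof of Proposition~\ref{prop-C}]
By \eqref{E:onesided} we need $D$ of area $\pi$ and $\lambda>0$ with $\E\,\e^{-\lambda Z^D_+(D)}<\E\,\e^{-\lambda Z^\D_+(\D)}$. Let $D$ be a union of $n$ discs of radius $n^{-1/2}$ with disjoint closures, and take $\lambda:=n^2$. By independence and scaling,
\[
\E\,\e^{-\lambda Z^D_+(D)}=\bigl(\E\,\e^{-Z^\D_+(\D)}\bigr)^n=\e^{-c\sqrt\lambda}
\]
for some $c>0$. It is thus enough to prove that, for large $\lambda$,
\begin{equation}\label{E:lower}
\E\,\e^{-\lambda Z^\D_+(\D)}\ge\exp\bigl\{-C\lambda^{3/8}(\log\lambda)^2\bigr\}.
\end{equation}

Put $\epsilon:=\lambda^{-3/8}$ and $T:=\{x\in\D\colon1-|x|<\epsilon\}$. The annulus $\{2^{-k-1}<1-|x|\le2^{-k}\}$ can be covered by $C2^k$ sets $\psi(\frac12\D)$, where each $\psi$ is a conformal bijection of $\D$ with $|\psi'|\le C2^{-k}$ on $\frac12\D$. Lemma~\ref{L:Z}(2) and subadditivity of $t\mapsto t^{3/4}$ give
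\[
\E\,Z^\D_+(T)^{3/4}\le C\sum_{k\colon2^{-k}\le2\epsilon}2^k\,2^{-3k}\le C\epsilon^2=C\lambda^{-3/4}.
\]
So the variables $\lambda Z^\D_+(T)$ are tight as $\lambda\to\infty$.

Now let $f(x):=-\alpha^{-1}(\log\lambda)\min\{1,(1-|x|)/\epsilon\}$. This function lies in the Cameron--Martin space $H^1_0(\D)$ of $h^\D$, and its squared norm there obeys $\varsigma^2\le C(\log\lambda)^2/\epsilon$. Since $\lambda\e^{\alpha f}$ equals one off $T$ and is at most $\lambda$ on $T$, the Cameron--Martin formula yields
\[
\E\,\e^{-\lambda Z^\D_+(\D)}\ge\E\exp\bigl\{-Z^\D_+(\D)-\lambda Z^\D_+(T)-\varsigma\mathcal N-\tfrac12\varsigma^2\bigr\},
\]
where $\mathcal N$ is a standard normal variable. With probability at least $\frac12$, all three of $Z^\D_+(\D)$, $\lambda Z^\D_+(T)$ and $\mathcal N$ are below a constant that does not depend on $\lambda$. This proves \eqref{E:lower}.
\end{proof}

\end{document}
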